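# An elementary proof that the signature is multiplicative modulo 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton, Korzeniewski and Ranicki proved that the signature of a PL fibre bundle is multiplicative modulo 4. We give a short proof that uses no torsion theory, L-theory, index theory, characteristic classes or bordism. The main step joins two explicit pairs of real matrices by a path along which a determinant cannot change sign.

## 1. Introduction

**Theorem 1** ([HKR, Theorem A]). *Let $F\to E\to B$ be a PL fibre bundle of closed, connected, compatibly oriented PL manifolds. Then*
$$\operatorname{sign}E\equiv\operatorname{sign}F\cdot\operatorname{sign}B \pmod 4 .$$

"Compatibly oriented" means that fibre transport preserves the orientation of $F$, and that $E$ has the orientation induced by those of $B$ and $F$. The signature is zero in dimensions not divisible by 4.

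### Previous results

Chern, Hirzebruch and Serre [CHS] proved equality when $\pi_1B$ acts trivially on $H^*(F;\mathbb R)$. Meyer expressed $\operatorname{sign}E$ as a twisted signature of $B$ [M1]. He also showed that the signatures of surface bundles over surfaces are exactly the multiples of 4 [M2], so the modulus is optimal.

The original proof of Theorem 1 computes the absolute Whitehead torsion [K1] of $E$, using a theory of signed filtered complexes developed for the purpose. Korzeniewski [K2, Theorem 7.2] extended the result to bases that are finite Poincaré complexes with trivial Whitehead torsion.

The simplest earlier proof I know is due to Randal-Williams [RW, §§2.3–2.4], and it also covers topological manifolds. After Meyer's reduction to twisted signatures, it combines 2-adic estimates for the Chern character with three deep results:

- Meyer's characteristic class formula, which comes from the Atiyah–Singer index theorem;
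- the rational equivalence of smooth and topological bordism;
- the 2-integrality of $L$-classes, due to Morgan and Sullivan.

The same paper treats all Poincaré fibrations using Grothendieck–Witt theory.

### What is new

The contribution here is the proof. We keep Meyer's reduction, which we reprove in §5. We replace the three deep results and the 2-adic estimates by an elementary deformation of matrices (§§2–3) and a short observation on double covers (§4). This gives Theorem 1 in full. We do not recover the extensions to non-PL bases, and we do not need the torsion formula of [HKR].

Several ideas are borrowed. That the sign of a determinant detects the signature modulo 4 is classical, and is also the starting point of [HKR]. The matrix $a$ in §3 is a twisted version of the one used by Ranicki and Sullivan [RaS]. The deformation is an elementary substitute for the simplicity of Poincaré duality [W, Theorem 2.1] and the additivity of torsion in filtrations. None of these results is assumed.

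### Prerequisites

Besides cup products and the multiplicative Serre spectral sequence [Mc, Ch. 5], we use three textbook facts.

- **Handles** [RoS, Ch. 6]. A closed PL manifold $B$ has a triangulation with subcomplexes $\emptyset=M_0\subset\dots\subset M_J=B$ that are codimension-zero submanifolds, such that $M_j=M_{j-1}\cup h_j$ for a subcomplex $h_j$ that is a ball.
- **Poincaré–Lefschetz duality** [DK, Ch. 5]. For a compact oriented $n$-manifold $M$ and a local system $V$ of finite-dimensional real vector spaces, the cup product pairs $H^i(M,\partial M;V)$ perfectly with $H^{n-i}(M;V^*)$.
- **Novikov additivity** [AS, Proposition 7.1], a consequence of duality and Mayer–Vietoris. The signature is additive when two compact oriented manifolds are glued along their common boundary.

We also use a standard fact of linear algebra. If a real symmetric form on $W$, possibly degenerate, vanishes on a subspace $I$, then
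$$\operatorname{sign}W=\operatorname{sign}(I^\perp/I).\tag{1}$$
(Divide by the radical and split off a hyperbolic summand.) In particular, if $W$ is graded and $W^i$ pairs only with $W^{n-i}$, then only the middle degree contributes to the signature.

## 2. A deformation lemma

Call a pair $(a,b)$ of real $N\times N$ matrices *exact* if $\operatorname{im}a=\ker b$ and $\operatorname{im}b=\ker a$. Equivalently, $a$ and $b$ are the two halves of the differential of an acyclic $\mathbb Z/2$-graded complex.

**Lemma 2.** *Let $(a_t,b_t)$, $0\le t\le1$, be a continuous path of exact pairs. If $a_0,a_1$ are symmetric and $b_0,b_1$ are skew-symmetric, then $\operatorname{sign}a_0\equiv\operatorname{sign}a_1\pmod 4$.*

No symmetry is required for $0<t<1$.

*Proof.* The ranks of $a_t$ and $b_t$ are lower semicontinuous and have sum $N$, so they are constant.

For any exact pair, $a+b^T$ is invertible. Indeed, $\operatorname{im}a=\ker b$ is orthogonal to $\operatorname{im}b^T$, so $(a+b^T)x=0$ forces $ax=b^Tx=0$. Then $x\in\operatorname{im}b\cap(\operatorname{im}b)^\perp=0$. Hence the sign of $\det(a_t+b_t^T)$ is constant.

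Now let $a$ be symmetric with $\nu$ negative eigenvalues, and let $b$ be skew. Then $\mathbb R^N=\operatorname{im}a\oplus\operatorname{im}b$ orthogonally, and $a+b^T$ acts as $a$ on the first summand and as $-b$ on the second. An invertible real skew matrix has positive determinant, so $\det(a+b^T)$ has sign $(-1)^\nu$.

Thus $\operatorname{rank}a$ and $\nu \bmod 2$ agree at the two ends of the path. Since $\operatorname{sign}a=\operatorname{rank}a-2\nu$, the lemma follows. ∎

## 3. Twisted signatures

Let $B$ be a closed, connected, oriented PL manifold of dimension $2m$. Let $V$ be a local system of finite-dimensional real vector spaces on $B$, with a nondegenerate $(-1)^m$-symmetric form $\lambda$ preserved by parallel transport. The cup product and $\lambda$ give a symmetric form on $H^m(B;V)$, whose signature we denote by $\operatorname{sign}(B;V)$. Put $\operatorname{sign}\lambda=0$ when $m$ is odd.

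The following is the PL case of [RW, Corollary 2.3].

**Proposition 3.** $\operatorname{sign}(B;V)\equiv\operatorname{sign}\lambda\cdot\operatorname{sign}B\pmod 4$.

Let $V_0$ be the constant local system with the same fibre and form as $V$. Its cohomology form is the tensor product of the form of $B$ with $\lambda$, so $\operatorname{sign}(B;V_0)=\operatorname{sign}\lambda\cdot\operatorname{sign}B$. We must therefore compare $V$ with $V_0$.

In this section we assume that $V$ is oriented as a vector bundle, and we give $V_0$ the orientation of the fibre of $V$ at a base point. The assumption is removed in §4.

### Step 1. A pair of matrices

Fix a triangulation of $B$ with a handle decomposition as above, and order the vertices. Let $V_\sigma$ be the space of flat sections of $V$ over the simplex $\sigma$. The simplicial cochains with coefficients in $V$ form a complex $C=\bigoplus_\sigma V_\sigma$, with coboundary $d$. For $x\in C^i$ and $y\in C^{2m-i}$,
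$$(x\cup y)[B]=\sum_{[v_0\dots v_{2m}]}\pm\,\lambda\big(x[v_0\dots v_i],\,y[v_i\dots v_{2m}]\big),$$
where the signs are those of the fundamental cycle and $\lambda$ is evaluated at $v_i$. Symmetrize this by setting
$$S(x,y)=\tfrac12\big((x\cup y)[B]+(-1)^{m+i}(y\cup x)[B]\big),$$
and put $S=0$ in non-complementary degrees. By graded commutativity, $S$ induces the cup product pairing on cohomology. For $x\in C^i$, the definition and the Leibniz rule give
$$S(y,x)=(-1)^{m+i}S(x,y),\qquad S(dx,y)+(-1)^iS(x,dy)=0.\tag{2}$$

Write $C=P\oplus Q$, where $P$ is the sum of the $C^i$ with $i\equiv m\pmod 2$ and $Q$ is the sum of the others. Choose a positively oriented basis in each $V_\sigma$, and use the dual basis in $V_\sigma^*$. Let $p\colon P\to Q$ and $q\colon Q\to P$ be the matrices of $d$. Let $s$ be the matrix of $S|_P$, and let $w$ be that of $(-1)^mS|_Q$. Then (2) and $d^2=0$ give
$$s^T=s,\qquad w^T=-w,\qquad sq+p^Tw=0,\qquad pq=0,\qquad qp=0.$$
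Define square matrices
$$a=\begin{pmatrix}s&p^T\\ p&0\end{pmatrix}\colon P\oplus Q^*\to P^*\oplus Q,\qquad
b=\begin{pmatrix}0&q\\ -q^T&w\end{pmatrix}\colon P^*\oplus Q\to P\oplus Q^*.$$
Then $a$ is symmetric, $b$ is skew, and $ab=0$. Transposing gives $ba=0$.

For the symmetric form $a$, the subspace $I=Q^*$ is isotropic, and $I^\perp/I=\ker p$ with the form $S$. Coboundaries lie in the radical of this form. Dividing them out leaves $\bigoplus_{i\equiv m}H^i(B;V)$ with its cup product form. So by (1),
$$\operatorname{sign}a=\operatorname{sign}(B;V).\tag{3}$$

### Step 2. A block triangular form

The pair $(a,b)$ makes $Z=C\oplus C^*$ a $\mathbb Z/2$-graded complex, the mapping cone of Poincaré duality. Its differential is
$$D(x,\xi)=\big(dx,\ \pm S(\,\cdot\,,x)\pm\xi\circ d\big),$$
with signs depending only on degrees. Put
$$Z_j=C(M_j,\partial M_j)\oplus C(M_j)^*\subset Z.$$
Explicitly, $Z_j$ is the sum of the $V_\sigma$ with $\sigma\subset M_j$ and $\sigma\not\subset\partial M_j$, together with the $V_\sigma^*$ with $\sigma\subset M_j$. Thus $0=Z_0\subset\dots\subset Z_J=Z$.

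*Each $Z_j$ is an acyclic subcomplex.* If a simplex meets the interior of $M_j$, then every simplex containing it lies in $M_j$ and meets its interior. So for $x\in C(M_j,\partial M_j)$ we have $dx\in C(M_j,\partial M_j)$, and $S(y,x)$ depends only on $y|_{M_j}$. Also $\xi\mapsto\xi\circ d$ preserves $C(M_j)^*$. Hence $Z_j$ is a subcomplex. In the short exact sequence
$$0\to C(M_j)^*\to Z_j\to C(M_j,\partial M_j)\to0,$$
the connecting homomorphism is, up to signs, the Poincaré–Lefschetz isomorphism $H^*(M_j,\partial M_j;V)\to H^*(M_j;V)^*$. So $Z_j$ is acyclic. In particular, $(a,b)$ is exact.

Let $Y_j$ be the sum of those summands $V_\sigma$ and $V_\sigma^*$ that occur in $Z_j$ but not in $Z_{j-1}$. With respect to $Z=\bigoplus_jY_j$, the differential $D$ is block triangular, with blocks $D_{ij}\colon Y_j\to Y_i$ for $i\le j$. Each diagonal block is acyclic, because $(Y_j,D_{jj})\cong Z_j/Z_{j-1}$.

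*The block $D_{jj}$ depends only on the restriction of $(V,\lambda)$ to the ball $h_j$.* If $\sigma\not\subset h_j$, then $M_j$ and $M_{j-1}$ coincide near the barycentre of $\sigma$, so neither $V_\sigma$ nor $V_\sigma^*$ occurs in $Y_j$. Thus $Y_j$ involves only simplices of $h_j$. Moreover, each component of $D$ between the summands of two simplices is a scalar, independent of $V$, times one of the following: extension of flat sections from a face to a simplex, the transpose of such a map, or $\lambda$ at a common vertex. For simplices of $h_j$, all of these are computed inside $h_j$.

### Step 3. The deformation

Multiply each block $D_{ij}$ with $i<j$ by $t^{j-i}$. For $0<t\le1$ this conjugates $D$ by the map that is $t^{-j}$ on $Y_j$. For $t=0$ it gives $\bigoplus_jD_{jj}$. So **a block triangular differential with acyclic diagonal blocks is joined to its diagonal part by a path of exact pairs.**

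Apply Steps 1 and 2 also to $V_0$, obtaining $(Z^0,D^0)$. Since $h_j$ is a ball, parallel transport gives an isomorphism $\varphi_j\colon V_0|_{h_j}\to V|_{h_j}$ that preserves the form and the orientation. Define a linear isomorphism $g\colon Z^0\to Z$ as follows. In the $j$-th block, use $\varphi_j$ on the summands $V_\sigma$ and its inverse transpose on the summands $V_\sigma^*$.

By Step 2, the differentials $g^{-1}Dg$ and $D^0$ are block triangular with the same acyclic diagonal blocks. They are therefore joined by a path of exact pairs.

In our bases, $g$ is a direct sum of matrices of positive determinant. So on each half of the $\mathbb Z/2$-grading it can be joined to the identity through invertible matrices. Conjugating along this path joins $D$ to $g^{-1}Dg$ through exact pairs.

We have now joined the pair $(a,b)$ of $V$ to that of $V_0$. Lemma 2 and (3) give $\operatorname{sign}(B;V)\equiv\operatorname{sign}(B;V_0)\pmod 4$. This proves Proposition 3 for oriented $V$.

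## 4. Non-orientable local systems

If $m$ is odd, $V$ is symplectic and hence oriented. So let $m$ be even. Isometries of $\lambda$ have determinant $\pm1$. Hence $L=\det V$ is the flat line bundle associated with a double cover $\tilde B\to B$, and it carries an invariant positive definite form. The system $V\oplus L$ is orientable, so §3 gives
$$\operatorname{sign}(B;V)+\operatorname{sign}(B;L)\equiv(\operatorname{sign}\lambda+1)\operatorname{sign}B\pmod4 .$$
Splitting $H^m(\tilde B;\mathbb R)$ into eigenspaces of the deck involution $T$ gives
$$\operatorname{sign}\tilde B=\operatorname{sign}B+\operatorname{sign}(B;L).$$
Proposition 3 therefore follows from the classical identity $\operatorname{sign}\tilde B=2\operatorname{sign}B$. We include a cut-and-paste proof of it.

Lift the triangulation to $\tilde B$. Choose $f\colon\tilde B\to[-1,1]$ that is affine on simplices, takes the values $\pm1$ at vertices, and satisfies $f\circ T=-f$. No vertex value lies in $[-\frac12,\frac12]$. So $A=\{f\ge\frac12\}$ and $U=\{|f|\le\frac12\}$ are codimension-zero submanifolds, and $U\cong f^{-1}(0)\times[-\frac12,\frac12]$.

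The intersection form of this cylinder is zero. So is that of $U/T$, since pulling back to $U$ doubles intersection numbers. Novikov additivity, applied to $\tilde B=(A\sqcup TA)\cup U$ and to $B=A\cup U/T$, gives
$$\operatorname{sign}\tilde B=2\operatorname{sign}A=2\operatorname{sign}B.$$
This completes the proof of Proposition 3. ∎

## 5. Proof of Theorem 1

What remains is the argument of Chern–Hirzebruch–Serre and Meyer. Let $n=\dim B$ and $\ell=\dim F$. We may assume that $n+\ell=4k$, since otherwise both sides of the congruence vanish.

Consider the Serre spectral sequence with $E_2^{i,j}=H^i(B;\mathcal H^j(F;\mathbb R))$. The corner $E_2^{n,\ell}=\mathbb R$ survives to $H^{4k}(E;\mathbb R)$, compatibly with the orientations. So each page has a graded-symmetric product pairing
$$E_r^{i,j}\times E_r^{n-i,\ell-j}\to\mathbb R.$$
On $E_2$ this pairing is perfect, by Poincaré duality for $F$ and for $B$.

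No differential hits the corner, so the Leibniz rule makes $d_r$ self-adjoint up to sign. If the pairing on $E_r$ is perfect, it follows that $(\operatorname{im}d_r)^\perp=\ker d_r$, and that the pairing on $E_{r+1}$ is perfect. By (1), the signature in total degree $2k$ is then the same on every page. Call it $\Sigma$. On each page only the middle term $E_r^{n/2,\ell/2}$ contributes to $\Sigma$, where this term is read as zero if $n$ is odd.

Let $W_0\supset W_1\supset\cdots$ be the filtration of $H^{2k}(E;\mathbb R)$ with $W_i/W_{i+1}=E_\infty^{i,2k-i}$. The product of $W_i$ with $W_{n+1-i}$ is zero. Since the pairing on $E_\infty$ is perfect, counting dimensions gives $W_i^\perp=W_{n+1-i}$. For the isotropic subspace $I=W_{\lfloor n/2\rfloor+1}$, the quotient $I^\perp/I$ is therefore the middle term of $E_\infty$. By (1), $\operatorname{sign}E=\Sigma$.

If $n$ is odd, then $\operatorname{sign}E=0=\operatorname{sign}B$ and we are done.

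If $n=2m$, let $V=\mathcal H^{2k-m}(F;\mathbb R)$ with its cup product form $\lambda$. This form is nondegenerate, $(-1)^m$-symmetric and preserved by fibre transport, and $\operatorname{sign}\lambda=\operatorname{sign}F$. The middle term of $E_2$ is $H^m(B;V)$, with the form of §3 multiplied by the Koszul sign $(-1)^m$. Proposition 3 gives
$$\operatorname{sign}E=(-1)^m\operatorname{sign}(B;V)\equiv(-1)^m\operatorname{sign}F\cdot\operatorname{sign}B\pmod4 .$$
The factor $(-1)^m$ can be dropped, because $\operatorname{sign}B=0$ when $m$ is odd. ∎

## References

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators: III*, Ann. of Math. 87 (1968), 546–604.

[CHS] S. S. Chern, F. Hirzebruch and J.-P. Serre, *On the index of a fibered manifold*, Proc. Amer. Math. Soc. 8 (1957), 587–596.

[DK] J. F. Davis and P. Kirk, *Lecture Notes in Algebraic Topology*, Amer. Math. Soc., 2001.

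[HKR] I. Hambleton, A. Korzeniewski and A. Ranicki, *The signature of a fibre bundle is multiplicative mod 4*, Geom. Topol. 11 (2007), 251–314; arXiv:math/0502353.

[K1] A. Korzeniewski, *Absolute Whitehead torsion*, Geom. Topol. 11 (2007), 215–249.

[K2] A. Korzeniewski, *On the signature of fibre bundles and absolute Whitehead torsion*, PhD thesis, University of Edinburgh, 2005.

[Mc] J. McCleary, *A User's Guide to Spectral Sequences*, 2nd ed., Cambridge Univ. Press, 2001.

[M1] W. Meyer, *Die Signatur von lokalen Koeffizientensystemen und Faserbündeln*, Bonner Math. Schriften 53 (1972).

[M2] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973), 239–264.

[RW] O. Randal-Williams, *The family signature theorem*, Proc. Roy. Soc. Edinburgh Sect. A, published online 2023; arXiv:2204.11696.

[RaS] A. Ranicki and D. Sullivan, *A semi-local combinatorial formula for the signature of a 4k-manifold*, J. Differential Geom. 11 (1976), 23–29.

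[RoS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[W] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
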